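\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zo}{\mathsf{Z}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\VD}{\mathbb{VD}}
\newcommand{\Fun}{\mathcal{C}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}

\title{Deformations of arbitrary zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
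We determine the linear span and the facets of the deformation cone of every zonotope, extending the theorem of Padrol, Pilaud and Poullot on graphical zonotopes.
The linear span is explicitly isomorphic to the direct sum, over all flats, of the Brandt--Terao relation spaces of the generators.
The facets are indexed by the regions of one hyperplane arrangement per generator, which records the coplanar triples containing this generator.
The number of facets is thus a matroid invariant, whereas the dimension is not even determined by the oriented matroid.
We obtain closed formulas for the dimension for free arrangements, unimodular zonotopes and signed graphs, and we characterize the zonotopes all of whose deformations are Minkowski sums of segments and triangles.
\end{abstract}

\maketitle

\section*{Introduction}

The \defn{zonotope} of a finite set $A \subset \R^d$ of non-zero, pairwise non-parallel vectors is the Minkowski sum $\Zo_A = \sum_{a \in A} [0,a]$.
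Its \defn{deformations} are the polytopes all of whose edges are parallel to vectors of~$A$.
With Minkowski addition and dilation, they form the \defn{deformation cone}~$\DC(\Zo_A)$.
The vectors $e_i - e_j$ give the generalized permutahedra and the cone of submodular functions~\cite{Edmonds, Postnikov}.
More generally, every polytope is a deformation of the zonotope of its own edge directions, so that every deformation cone is a face of some~$\DC(\Zo_A)$.

The classical descriptions of a deformation cone use one inequality per edge and one vector equation per $2$-face~\cite{McMullen73, PRW}.
They do not tell how many of the equations are independent, nor which of the inequalities define facets.
For zonotopes, these two questions have been answered one family at a time.
Ardila, Castillo, Eur and Postnikov treated Coxeter permutahedra~\cite{ACEP}.
Padrol, Pilaud and Poullot treated graphical zonotopes~\cite[Thms.~2.5 and~2.6]{PPP}: the cliques of the graph index a basis, and the facets correspond to the pairs formed by an edge and a set of common neighbors of its endpoints.
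Poullot then found the rays for $K_4$-free graphs~\cite{Poullot}.
When no three generators are coplanar, Padrol and Poullot showed that the cone is simplicial of dimension~$|A|$ modulo translations~\cite{PP}, and Curtis, O'Brien, Padrol and Poullot showed that $|A|$ remains an upper bound for all combinatorially equivalent polytopes~\cite{COPP}.
Related work includes the module structure found by Bastidas on the polytope algebra of any zonotope, whose multiplicities he computed in types~$A$ and~$B$~\cite{Bastidas}, and the study of splines on hyperplane arrangements in~$\R^3$ through Koszul homology~\cite{Splines}.

Our main result (Theorem~\ref{thm:main}) answers both questions for all zonotopes.
It realizes $\DC(\Zo_A)$ as a full-dimensional cone, with explicit irredundant inequalities, in the space $\bigoplus_X R_X$.
Here $X$ ranges over the subspaces spanned by subsets of~$A$, and $R_X$ is the top relation space of~$A \cap X$, introduced by Brandt and Terao to study free arrangements~\cite{BrandtTerao}.
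There is one facet for each $a \in A$ and each region cut out of~$a^\perp$ by the subspaces~$X^\perp$, where $X$ ranges over the planes containing $a$ and at least two other generators.
We derive the following consequences.
\begin{itemize}
\item The number of facets depends only on the matroid of~$A$. In contrast, two zonotopes with the same oriented matroid can have deformation cones of different dimensions (Example~\ref{ex:conic}), so no purely combinatorial count can replace the spaces~$R_X$ in general.
\item If the arrangement of~$A$ is free, the dimension is $d + f_1 - 2f_2 + 3f_3 - \cdots$, where $f_k$ counts the $k$-faces of~$\Zo_A$ (Theorem~\ref{thm:free}).
\item The results of~\cite{PPP} keep their form for all unimodular zonotopes (Theorem~\ref{thm:unimodular}), and there are closed formulas for all signed graphs (Theorem~\ref{thm:signed}).
\item The description of the rays in~\cite{Poullot} extends to a necessary and sufficient condition for all deformations to be Minkowski sums of segments and triangles (Theorem~\ref{thm:triangles}).
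\end{itemize}

The argument of~\cite{PPP} uses the braid fan as a common refinement and the faces of the standard simplex as a ready-made basis.
Neither is available in general, and we take iterated differences of a piecewise linear function along flags of subspaces instead.
Such differences are not new.
For functions on chambers they are the flag cochains of Varchenko and Gelfand~\cite{VG}, and the isomorphism of Proposition~\ref{prop:flags} is a form of their duality, for which we give a short proof.
For polytopes they are Hadwiger invariants, whose relations are governed by the homology of the Tits building when all directions are allowed, see~\cite{Dupont}.
Relation spaces have also been connected to clique complexes of graphs~\cite{Tohaneanu} and, for Coxeter arrangements and their restrictions, to modules generalizing piecewise polynomials~\cite{FinisLapid}.
To our knowledge, they have not been identified with spaces of deformations before.

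Section~\ref{sec:preliminaries} fixes the notation for zonotopes, deformation cones and relation spaces.
Section~\ref{sec:cones} constructs the flag coordinates (Section~\ref{subsec:flags}), determines the linear span (Section~\ref{subsec:span}) and the facets (Section~\ref{subsec:facets}), and discusses the cones with the simplest rays (Section~\ref{subsec:simplicial}).
Section~\ref{sec:families} makes the description combinatorial for three families.


\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Zonotopes and flats}

General references are~\cite{ZieglerBook, OrlikTerao}.
For a polytope $P \subset \R^d$, we write $P^y$ for the face on which $\ip{y}{\cdot}$ is maximal, and $P^{y,z}$ for $(P^y)^z$, and so on.
Recall that $P^{y,z} = P^{y + tz}$ for small~$t > 0$.
The \defn{direction} of~$P$ is the linear subspace parallel to its affine hull.

Throughout, $A \subset \R^d$ is a finite set of non-zero, pairwise non-parallel vectors.
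Every zonotope is a translate of some~$\Zo_A$.
A \defn{flat} is a linear subspace spanned by a subset of~$A$.
The zero flat is denoted by~$0$, and flats of dimension $1$ and~$2$ are called \defn{lines} and \defn{planes}.
We set $A_X = A \cap X$, and write $Y \lessdot X$ when $Y \subset X$ are flats with $\dim X = \dim Y + 1$.
A plane~$X$ is \defn{thick} if $|A_X| \ge 3$.

The \defn{regions} of a flat~$X$ are the connected components of $X^\perp \ssm \bigcup_{a \in A \ssm X} a^\perp$.
They are the relative interiors of the normal cones of the faces of~$\Zo_A$ with direction~$X$.
The regions of~$0$ are the \defn{chambers}, and the regions of the line~$\R a$ are the \defn{walls} of~$a$.
If $Y \lessdot X$, each region of~$X$ lies in the closure of exactly two regions of~$Y$, one on each side of the hyperplane $X^\perp$ of~$Y^\perp$.

\subsection{Deformation cones}

We identify a polytope~$P$ with its support function $x \mapsto \max_{p \in P} \ip{x}{p}$, so that Minkowski sums become sums and points become linear functions.
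The polytope~$P$ is a \defn{deformation} of~$\Zo_A$ if this function is linear on each chamber.
Equivalently, all edges of~$P$ are parallel to vectors of~$A$, see~\cite[Sec.~2.3]{ACEP}.
Hence the faces of a deformation are deformations, and the direction~$X$ of a deformation~$P$ is a flat with $P \in \DC(\Zo_{A_X})$.
As in~\cite{PPP}, we do not quotient by translations, so $\DC(\Zo_A)$ has a lineality space of dimension~$d$.

Let $\VD(\Zo_A)$ be the space of functions $h : \R^d \to \R$ that are linear on the closure of each chamber.
Such a function is determined by its \defn{gradient}~$g_h$, a map from the chambers to~$\R^d$.
For a deformation~$P$, the value of $g_P$ on the chamber containing~$y$ is the vertex~$P^y$.
For a wall~$F$ of~$a$, let $F^+$ and~$F^-$ be the adjacent chambers on which $\ip{\cdot}{a}$ is positive and negative, respectively.
The following standard statement says that continuity and convexity can be tested along walls, see~\cite{McMullen73} and~\cite[App.~15]{PRW}.

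\begin{proposition}
\label{prop:walls}
A map~$g$ from the chambers to~$\R^d$ is the gradient of some $h \in \VD(\Zo_A)$ if and only if $g(F^+) - g(F^-) \in \R a$ for every $a \in A$ and every wall~$F$ of~$a$.
Write then
\[
g_h(F^+) - g_h(F^-) = \ell_F(h) \, a.
\]
We have $h \in \DC(\Zo_A)$ if and only if $\ell_F(h) \ge 0$ for all walls~$F$.
For $P \in \DC(\Zo_A)$ and $y \in F$, the face~$P^y$ is a translate of $\ell_F(P)\,[0,a]$.
\end{proposition}

Since $\ell_F(\Zo_A) = 1$ for all~$F$, the space $\VD(\Zo_A)$ is the linear span of~$\DC(\Zo_A)$.

\subsection{Relation spaces}

A \defn{flag} from $X_0$ to~$X_k$ is a sequence $\Phi = (X_0, \dots, X_k)$ of flats with $k \ge 0$ and $X_0 \lessdot \dots \lessdot X_k$.
Fix a flat~$W$ and a real vector space~$U$.
A function~$r$ from the flags starting at~$W$ to~$U$ is \defn{balanced} if
\begin{equation}
\label{eq:balanced}
\sum_{X_{i-1} \lessdot Y \lessdot X_{i+1}} r(X_0, \dots, X_{i-1}, Y, X_{i+1}, \dots, X_k) = 0
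\end{equation}
for all such flags and all $0 < i < k$.
Let $\Bal(W,U)$ be the space of balanced functions.

The \defn{relation space}~$R(A)$ consists of the $r \in \Bal(0,\R^d)$ such that $r(X_0, \dots, X_k) \in X_1$ whenever~$k \ge 1$.
Each of these conditions involves only flags with the same last member, so that
\[
R(A) = \bigoplus_{X \text{ flat}} R_X,
\]
where $R_X$ consists of the functions of~$R(A)$ supported on the flags from $0$ to~$X$.
The space~$R_X$ depends only on~$A_X$.

These spaces are computed recursively.
For $r \in R_X$ and $Y \lessdot X$, define $r_Y \in R_Y$ by $r_Y(0, \dots, Y) = r(0, \dots, Y, X)$, and set $\partial r = \sum_{Y \lessdot X} r_Y$.
We have $R_0 = \R^d$ and $R_X = X$ for a line~$X$.
If $\dim X \ge 2$, the case $i = k-1$ of~\eqref{eq:balanced} shows that $\partial$ identifies~$R_X$ with the kernel of~$\partial$ on~$\bigoplus_{Y \lessdot X} R_Y$.
Thus, for a plane, $R_X$ is the space of linear dependences of~$A_X$, of dimension $|A_X| - 2$.
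For a $3$-dimensional flat, it is the space of dependences among those dependences, and so on.
This recursion is the definition of Brandt and Terao~\cite{BrandtTerao}.


\section{Zonotopal deformation cones}
\label{sec:cones}

We first put coordinates on the space of all functions on the chambers, and then recognize the gradients among them.

\subsection{Flag coordinates}
\label{subsec:flags}

For each flat~$X$, fix a point~$p_X$ in a region of~$X$, and an orientation of~$X^\perp$, given by a non-zero element~$\omega_X$ of its top exterior power.
For $Y \lessdot X$, a vector $u \in Y^\perp$ is on the \defn{positive side} of~$X^\perp$ if $u \wedge \omega_X$ is a positive multiple of~$\omega_Y$.
We choose $\omega_{\R a}$ so that $a$ is on the positive side of~$a^\perp$.

Let $\Fun(X,U)$ be the space of maps from the regions of~$X$ to~$U$.
We write $f(x)$ for the value of~$f$ on the region containing~$x$.
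For $Y \lessdot X$, the \defn{jump} $J_{Y,X} : \Fun(Y,U) \to \Fun(X,U)$ is given by
\[
(J_{Y,X} f)(x) = f(x + tu) - f(x - tu),
\]
where $u \in Y^\perp$ is on the positive side of~$X^\perp$ and $t > 0$ is small.

\begin{lemma}
\label{lem:exact}
Let $W$ be a flat, and let $g_Y \in \Fun(Y,U)$ for each $Y \gtrdot W$.
There is $f \in \Fun(W,U)$ with $J_{W,Y} f = g_Y$ for all~$Y$ if and only if
\begin{equation}
\label{eq:cocycle}
\sum_{W \lessdot Y \lessdot X} J_{Y,X} \, g_Y = 0
\end{equation}
for all flats $X \supset W$ with $\dim X = \dim W + 2$.
In this case, $f$ is unique up to an additive constant.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection of~$\Zo_A$ to~$W^\perp$.
Its vertices, edges and $2$-faces correspond to the regions of~$W$, of the flats~$Y$, and of the flats~$X$ of the statement.
Orient each edge from the negative to the positive side of the corresponding~$Y^\perp$.
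Then $(g_Y)_Y$ is a cellular $1$-cochain on~$Q$, and $(J_{W,Y} f)_Y$ is the coboundary of~$f$.

Consider a region~$G$ of~$X$.
Orient the plane $W^\perp / X^\perp$ so that $(u,v)$ is positive when $u \wedge v \wedge \omega_X$ is a positive multiple of~$\omega_W$.
For $W \lessdot Y \lessdot X$, pick $v_Y \in Y^\perp$ on the positive side of~$X^\perp$.
Then $u \in W^\perp$ is on the positive side of~$Y^\perp$ exactly when $(u, v_Y)$ is positive.
A small clockwise loop around~$G$ therefore crosses $Y^\perp$ positively in direction~$v_Y$ and negatively in direction~$-v_Y$.
So the left side of~\eqref{eq:cocycle}, evaluated at~$G$, is the sum of the cochain around the $2$-face corresponding to~$G$.
The lemma follows because $Q$ is contractible.
\end{proof}

For $f \in \Fun(W,U)$ and a flag $\Phi = (X_0, \dots, X_k)$ starting at~$W$, define the \defn{flag coordinate}
\[
(\rho_W f)(\Phi) = (J_{X_{k-1},X_k} \cdots J_{X_0,X_1} f)(p_{X_k}),
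\]
which is $f(p_W)$ when $k = 0$.
We also attach to~$\Phi$ the cone
\[
K_\Phi = X_k^\perp + \cone(-p_{X_0}, \dots, -p_{X_{k-1}})
\]
and the sign $\varepsilon(\Phi) = (-1)^m$, where $m$ counts the indices $1 \le i \le k$ such that $p_{X_{i-1}}$ is on the positive side of~$X_i^\perp$.
A property holds for \defn{generic} points of a vector space if it holds outside a finite union of proper subspaces.

\begin{proposition}
\label{prop:flags}
For any flat~$W$, the map $\rho_W$ is an isomorphism from $\Fun(W,U)$ to~$\Bal(W,U)$.
For generic $x \in W^\perp$ and all $f \in \Fun(W,U)$, we have
\begin{equation}
\label{eq:inverse}
f(x) = \sum_{\Phi \,:\, x \in K_\Phi} \varepsilon(\Phi) \, (\rho_W f)(\Phi),
\end{equation}
where $\Phi$ ranges over the flags starting at~$W$.
\end{proposition}

\begin{proof}
We use downward induction on~$\dim W$.
If $W$ is the span of~$A$, it has one region and one flag, and both claims are clear.

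A function~$r$ on the flags starting at~$W$ amounts to a value $r(W)$ and, for each $Y \gtrdot W$, the function $r^Y = r(W, \cdot)$ on the flags starting at~$Y$.
The conditions~\eqref{eq:balanced} with $i \ge 2$ say that each~$r^Y$ is balanced.
By induction, this means that $r^Y = \rho_Y g_Y$ for a unique $g_Y \in \Fun(Y,U)$.
For $W \lessdot Y \lessdot X$ and a flag~$\Psi$ starting at~$X$, we then have $r(W,Y,\Psi) = (\rho_X J_{Y,X} g_Y)(\Psi)$.
As $\rho_X$ is injective, the conditions~\eqref{eq:balanced} with $i = 1$ are equivalent to~\eqref{eq:cocycle}.
On the other hand, $\rho_W f = r$ means that $f(p_W) = r(W)$ and $\rho_Y J_{W,Y} f = r^Y$ for all~$Y$.
By Lemma~\ref{lem:exact}, such an~$f$ exists exactly when $r$ is balanced, and it is then unique.

To prove~\eqref{eq:inverse}, follow the ray $x + t p_W$ for $t \ge 0$, which ends in the region of~$p_W$.
For each $Y \gtrdot W$, there is a unique $t_Y \in \R$ with $x_Y = x + t_Y p_W \in Y^\perp$.
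The map $x \mapsto x_Y$ is linear and surjective, so $x_Y$ is generic in~$Y^\perp$ when $x$ is generic.
Adding the jumps met along the ray gives
\[
f(x) = f(p_W) + \sum_{Y \gtrdot W \,:\, t_Y > 0} \varepsilon(W,Y) \, (J_{W,Y} f)(x_Y).
\]
Expand each term by induction.
For a flag~$\Psi$ starting at~$Y$, we have $\varepsilon(W,\Psi) = \varepsilon(W,Y)\,\varepsilon(\Psi)$, and $x \in K_{(W,\Psi)}$ if and only if $t_Y > 0$ and $x_Y \in K_\Psi$.
This gives~\eqref{eq:inverse}.
\end{proof}

\begin{lemma}
\label{lem:support}
Let $W \subseteq X$ be flats and $f \in \Fun(W,U)$.
If $f(x)$ depends only on the signs of $\ip{x}{a}$ for $a \in A_X$, then $\rho_W f$ vanishes on all flags whose last member is not contained in~$X$.
\end{lemma}

\begin{proof}
Let $Y \gtrdot W$.
If $Y \subseteq X$, then $J_{W,Y} f$ again depends only on these signs.
Otherwise $Y \cap X = W$.
Crossing~$Y^\perp$ changes only the signs of the vectors of $A_Y \ssm W$, none of which lies in~$X$, so $J_{W,Y} f = 0$.
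Now iterate along the flag.
\end{proof}

\subsection{The linear span of zonotopal deformation cones}
\label{subsec:span}

For $h \in \VD(\Zo_A)$, set $\rho(h) = \rho_0 \, g_h$.

\begin{theorem}
\label{thm:span}
For any zonotope~$\Zo_A$:
\begin{enumerate}[(i)]
\item The map $\rho$ is an isomorphism from $\VD(\Zo_A)$ to $R(A) = \bigoplus_X R_X$.
\item Its inverse sends~$r$ to the continuous function~$h_r$ given at generic points by
\[
h_r(x) = \sum_{\Phi \,:\, x \in K_\Phi} \varepsilon(\Phi) \, \ip{r(\Phi)}{x},
\]
where $\Phi$ ranges over the flags starting at~$0$.
Letting $r$ run through a basis of each~$R_X$ thus gives a basis of~$\VD(\Zo_A)$.
\item For each flat~$X$, the map $\rho$ sends $\VD(\Zo_{A_X})$ onto $\bigoplus_{Y \subseteq X} R_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:walls}, a map $g \in \Fun(0,\R^d)$ is a gradient if and only if $J_{0,L}\, g$ takes values in~$L$ for every line~$L$.
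By Proposition~\ref{prop:flags} with $W = L$ and $U = \R^d/L$, this holds if and only if $\rho_L J_{0,L}\, g$ takes values in~$L$.
The values of the latter function are those of~$\rho_0\, g$ on the flags with~$X_1 = L$.
Hence the isomorphism $\rho_0 : \Fun(0,\R^d) \to \Bal(0,\R^d)$ sends the gradients onto~$R(A)$.
This proves~(i), and (ii) follows from~\eqref{eq:inverse} since $h(x) = \ip{g_h(x)}{x}$.

In~(iii), one inclusion is Lemma~\ref{lem:support}, and the dimensions agree by~(i) applied to~$A_X$.
\end{proof}

We call the component of~$\rho(h)$ in~$R_X$ the \defn{$X$-component} of~$h$.
For a deformation~$P$, choosing $u_i \in X_{i-1}^\perp$ on the positive side of~$X_i^\perp$ and expanding the jumps gives the alternating sum of vertices
\begin{equation}
\label{eq:hadwiger}
\rho(P)(X_0, \dots, X_k) = \sum_{s \in \{\pm 1\}^k} s_1 \cdots s_k \; P^{\,p_{X_k},\, s_k u_k, \dots,\, s_1 u_1}.
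\end{equation}
The next two statements help decide which relation spaces vanish.

\begin{lemma}
\label{lem:simplex}
Let $\Delta \in \DC(\Zo_A)$ be a simplex of dimension~$k \ge 1$, and let $\Phi = (X_0, \dots, X_k)$ be a flag from~$0$ to the direction of~$\Delta$.
Then $\rho(\Delta)(\Phi) \ne 0$ if and only if $X_1, \dots, X_k$ are the directions of a chain of faces of~$\Delta$.
\end{lemma}

\begin{proof}
For $k = 1$, the sum~\eqref{eq:hadwiger} is the difference of the two vertices.
Let $k \ge 2$ and $\Phi' = (X_0, \dots, X_{k-1})$.
We have $\Delta^{p_{X_k}} = \Delta$, and the faces $\Delta^{\pm u_k}$ have their directions inside $X_k \cap u_k^\perp = X_{k-1}$.
So \eqref{eq:hadwiger} gives $\rho(\Delta)(\Phi) = \rho(\Delta^{u_k})(\Phi') - \rho(\Delta^{-u_k})(\Phi')$.
By Theorem~\ref{thm:span}\,(iii), a face whose direction is smaller than~$X_{k-1}$ contributes zero.
The two faces are disjoint, so at most one of them is a facet, and this occurs exactly when $\Delta$ has a facet with direction~$X_{k-1}$.
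We conclude by induction.
\end{proof}

\begin{proposition}
\label{prop:vanishing}
If $X$ is a flat of dimension~$k \ge 1$ with $R_X \ne 0$, then $|A_X| \ge \binom{k+1}{2}$.
\end{proposition}

\begin{proof}
We claim that if $r \in R_X$ and $Y \lessdot X$ satisfy $r_Y \ne 0$, then $A_X \ssm Y$ spans~$X$.
Every non-zero~$r$ admits such a~$Y$, so the claim gives $|A_X| \ge k + |A_Y|$ with $R_Y \ne 0$, and the bound follows by induction.

The claim is clear for $k = 1$.
It holds for $k = 2$ because a non-trivial dependence among pairwise non-parallel vectors involves at least three of them.
Let $k \ge 3$, let $E$ be the span of $A_X \ssm Y$, and consider any $W \lessdot Y$ with $(r_Y)_W \ne 0$.
As $r$ is balanced, there is $Y' \ne Y$ with $W \lessdot Y' \lessdot X$ and $(r_{Y'})_W \ne 0$.
By induction $A_{Y'} \ssm W$ spans~$Y'$, and this set avoids~$Y$ because $Y \cap Y' = W$.
Hence $E \supseteq Y' \supset W$.
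As $r_Y$ is balanced and $\dim Y \ge 2$, there are at least two choices for~$W$, and together they span~$Y$.
Thus $E \supseteq Y + Y' = X$.
\end{proof}

\begin{corollary}
A polytope with fewer than $\binom{k+1}{2}$ edge directions is a linear combination of polytopes of dimension less than~$k$ that use only these edge directions.
\end{corollary}

\begin{proof}
Let $A$ consist of one vector in each edge direction.
Then $R_X = 0$ whenever $\dim X \ge k$, so by Theorem~\ref{thm:span} the spaces $\VD(\Zo_{A_X})$ with $\dim X < k$ span~$\VD(\Zo_A)$.
\end{proof}

By Lemma~\ref{lem:simplex}, the $k$-simplex shows that both bounds are sharp.

\subsection{The facets of zonotopal deformation cones}
\label{subsec:facets}

For $a \in A$, let $\mathcal{T}(a)$ be the set of thick planes containing~$a$.
The \defn{sectors} of~$a$ are the connected components of $a^\perp \ssm \bigcup_{X \in \mathcal{T}(a)} X^\perp$.
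Each wall of~$a$ lies in exactly one sector.

\begin{lemma}
\label{lem:triangle}
Let $X \in \mathcal{T}(a)$, and let $H$ be one of the two open sides of~$X^\perp$ in~$a^\perp$.
There is a triangle $T_{X,H} \in \DC(\Zo_{A_X})$ such that, for the walls~$F$ of~$a$, we have $\ell_F(T_{X,H}) = 0$ if $F \subseteq H$ and $\ell_F(T_{X,H}) = 1$ otherwise.
\end{lemma}

\begin{proof}
Write $a = b + c$, where $b$ and~$c$ are non-zero multiples of two other vectors of~$A_X$.
On~$a^\perp$, the forms $\ip{\cdot}{b}$ and $\ip{\cdot}{c}$ are opposite and vanish exactly on~$X^\perp$.
We may assume that $\ip{\cdot}{b}$ is positive on~$H$.
The edges of $T = \conv(0,a,b)$ are parallel to $a$, $b$ and~$c$.
The face~$T^y$ is the vertex~$b$ for $y \in H$, and the edge~$[0,a]$ for $y \in -H$.
\end{proof}

\begin{theorem}
\label{thm:main}
For any zonotope~$\Zo_A$, the map $r \mapsto h_r$ identifies $\DC(\Zo_A)$ with the full-dimensional cone of $\bigoplus_X R_X$ defined by the inequalities
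\begin{equation}
\label{eq:facet}
\sum_{\Psi \,:\, y_S \in K_\Psi} \varepsilon(\Psi) \, \ip{r(0,\Psi)}{a} \ge 0
\qquad\text{for each $a \in A$ and each sector~$S$ of~$a$,}
\end{equation}
where $y_S \in S$ is a generic point of~$a^\perp$ and $\Psi$ ranges over the flags starting at~$\R a$.
The left side of~\eqref{eq:facet} equals $\|a\|^2 \, \ell_F(h_r)$ for every wall $F \subseteq S$.
This description is irredundant: the inequalities~\eqref{eq:facet} define pairwise distinct facets.
\end{theorem}

\begin{proof}
Apply~\eqref{eq:inverse} with $W = \R a$ to the jump $J_{0,\R a} \, g_{h_r}$, whose value on a wall~$F$ is $\ell_F(h_r)\,a$.
This shows that the left side of~\eqref{eq:facet} is $\|a\|^2 \, \ell_F(h_r)$ for the wall~$F$ containing~$y_S$.

We next show that all walls $F \subseteq S$ give the same linear form~$\ell_F$ on~$\VD(\Zo_A)$.
As $S$ is convex and open in~$a^\perp$, it suffices to compare two walls $F, F' \subseteq S$ adjacent along a region $G \subset S$ of a plane~$X \ni a$.
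Since $X^\perp$ meets~$S$, the plane~$X$ is not thick, so $A_X = \{a,b\}$.
Evaluating~\eqref{eq:cocycle} at~$G$ for the jumps of~$g_h$ gives $(\ell_F(h) - \ell_{F'}(h))\,a \in \R b$, whence $\ell_F(h) = \ell_{F'}(h)$.
Denote this common form by~$\ell_{a,S}$.
By Proposition~\ref{prop:walls} and Theorem~\ref{thm:span}, the inequalities~\eqref{eq:facet} define~$\DC(\Zo_A)$.
They are all strict at~$\Zo_A$, so the cone is full-dimensional.

Finally, fix $a$ and~$S$.
For $X \in \mathcal{T}(a)$, let $H(X)$ be the side of~$X^\perp$ containing~$S$, and consider
\[
P = \sum_{X \in \mathcal{T}(a)} T_{X,H(X)} + \sum_{b \in A \ssm \{a\}} [0,b].
\]
For a sector~$S'$ of~$a$, the value $\ell_{a,S'}(P)$ counts the $X \in \mathcal{T}(a)$ such that $X^\perp$ separates $S$ from~$S'$.
It is $0$ for $S' = S$ and at least~$1$ otherwise.
For $b \ne a$ and any sector~$S'$ of~$b$, the summand~$[0,b]$ ensures $\ell_{b,S'}(P) \ge 1$.
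So the function $P - \frac12 \Zo_A \in \VD(\Zo_A)$ violates the inequality indexed by~$(a,S)$ and satisfies all the others.
\end{proof}

The polytope~$P$ in this proof is a geometric counterpart of the certificate built from triples and cuts in~\cite[Thm.~2.6]{PPP}.

\begin{corollary}
\label{cor:numbers}
The cone $\DC(\Zo_A)$ has dimension $\sum_X \dim R_X$, and its number of facets is the total number of sectors of the vectors of~$A$.
The latter depends only on the matroid of~$A$.
\end{corollary}

\begin{proof}
The intersection lattice of the arrangement $\{X^\perp : X \in \mathcal{T}(a)\}$ in~$a^\perp$ is determined by the matroid, and it determines the number of regions by Zaslavsky's theorem~\cite{Zaslavsky}.
\end{proof}

\begin{example}
\label{ex:conic}
The following configuration is classical in the theory of arrangements~\cite{Ziegler89, Yuzvinsky} and in rigidity theory~\cite{BolkerRoth}, see also~\cite{DST}.
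Take $q_1, q_2, q_3, q'_1, q'_2, q'_3 \in \R^3$, any three of them independent, and let $A$ consist of the nine cross products $a_{ij} = q_i \times q'_j$.
Assume that $a_{1\pi(1)}, a_{2\pi(2)}, a_{3\pi(3)}$ are independent for each permutation~$\pi$.
The thick planes are then the six planes $q_i^\perp$ and~$(q'_j)^\perp$, each with three generators.
Each generator lies in two of them, so $\DC(\Zo_A)$ has $9 \cdot 4 = 36$ facets.

The space $R_{\R^3}$ consists of the matrices~$(\lambda_{ij})$ with $\sum_j \lambda_{ij} a_{ij} = 0$ for all~$i$ and $\sum_i \lambda_{ij} a_{ij} = 0$ for all~$j$.
These conditions say that the tensor $\sum_{i,j} \lambda_{ij} \, q_i \otimes q'_j$ lies in the span of the $q_i \otimes q_i$ and in the span of the~$q'_j \otimes q'_j$.
The two spans have dimension~$3$ in the $6$-dimensional space of symmetric tensors.
Hence $\dim R_{\R^3}$ is the dimension of the space of quadratic forms vanishing at the six points, and
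\[
\dim \DC(\Zo_A) = 3 + 9 + 6 + \dim R_{\R^3} =
\begin{cases}
19 & \text{if the six points lie on a projective conic,} \\
18 & \text{otherwise.}
\end{cases}
\]
The points $(1,t,t^2)$, with $t = 0,1,2$ for the~$q_i$ and $t = 3,4,7$ for the~$q'_j$, satisfy our assumptions and lie on a conic.
Moving one of them slightly off the conic preserves the signs of all $3 \times 3$ minors of~$A$.
We obtain two zonotopes with the same oriented matroid, hence the same face lattice, whose deformation cones have different dimensions.
\end{example}

\subsection{Simplicial cones and sums of triangles}
\label{subsec:simplicial}

The next statement is proved in~\cite{PPP} for graphs, and its ``if'' part is in~\cite{PP}.

\begin{corollary}
The cone $\DC(\Zo_A)$ is simplicial modulo translations if and only if $A$ has no thick plane.
\end{corollary}

\begin{proof}
Without thick planes, $R_X = 0$ for $\dim X \ge 2$ and each generator has one sector, so the cone has dimension $d + |A|$ and $|A|$ facets.
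Otherwise, write $a = b + c$ as in Lemma~\ref{lem:triangle}.
Then $\conv(0,a,b) + \conv(0,a,c) = [0,a] + [0,b] + [0,c]$.
As segments and triangles are indecomposable, this is a dependence among five distinct rays.
\end{proof}

We say that $\mathcal{T}(a)$ is \defn{independent} if the lines $X/\R a$ for $X \in \mathcal{T}(a)$ are linearly independent in~$\R^d/\R a$.
Equivalently, every choice of an open side of each~$X^\perp$ in~$a^\perp$ has a non-empty intersection, so that $a$ has $2^{|\mathcal{T}(a)|}$ sectors.

\begin{theorem}
\label{thm:triangles}
Every deformation of~$\Zo_A$ is, up to translation, a Minkowski sum of segments and triangles if and only if
\begin{enumerate}[(a)]
\item $R_X = 0$ for every flat~$X$ of dimension~$3$, and
\item $\mathcal{T}(a)$ is independent for every $a \in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Segments and triangles have no $X$-component when $\dim X \ge 3$, so (a) is necessary by Theorem~\ref{thm:span}.
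Assume~(a) from now on.
The recursion for the relation spaces gives $R_X = 0$ whenever $\dim X \ge 3$.

Let $X$ be a thick plane and $h \in \VD(\Zo_{A_X})$.
For $a \in A_X$, the value $\ell_{a,S}(h)$ depends only on the side of~$X^\perp$ containing~$S$, and for $a \notin X$ it is zero.
Call $h$ \defn{reduced} if, for each $a \in A_X$, the smaller of these two values is~$0$.
Reduced functions are polytopes, and each~$h$ becomes reduced after subtracting a unique linear combination of the segments $[0,a]$ for~$a \in A_X$.
By Theorem~\ref{thm:span}\,(iii), each $P \in \DC(\Zo_A)$ can thus be written, up to translation, as
\begin{equation}
\label{eq:normalForm}
P = \sum_{X \text{ thick}} P_X + \sum_{a \in A} c_a \, [0,a]
\end{equation}
with $P_X \in \DC(\Zo_{A_X})$ reduced and $c_a \in \R$.
The $X$-component of~$P$ determines $P_X$ up to translations and linear combinations of segments, hence up to translation since $P_X$ is reduced.
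So $P$ determines the~$c_a$.

We claim that $P$ is a sum of segments and triangles if and only if all $c_a$ are non-negative.
If they are, we use that every polygon is a sum of segments and triangles~\cite[Sec.~15.1]{Gruenbaum}.
Conversely, the summands of~$P$ are deformations of~$\Zo_A$, so the direction of each triangle is a thick plane.
Grouping the triangles by plane and reducing each group gives~\eqref{eq:normalForm} with all~$c_a \ge 0$.

If $\mathcal{T}(a)$ is independent, some sector~$S$ of~$a$ satisfies $\ell_{a,S}(P_X) = 0$ for all~$X$, and so $c_a = \ell_{a,S}(P) \ge 0$.
If it is not, choose sides $H(X)$ for $X \in \mathcal{T}(a)$ with empty intersection, and let $Q = \sum_{X \in \mathcal{T}(a)} T_{X,H(X)}$.
Then $\ell_{a,S}(Q) \ge 1$ for all sectors~$S$ of~$a$, so the function $Q - [0,a]$ is a deformation.
As triangles are reduced, it has $c_a = -1$.
\end{proof}


\section{Three families of zonotopes}
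\label{sec:families}

\subsection{Free arrangements}

The arrangement $\{a^\perp : a \in A\}$ is \defn{free} if its module of logarithmic derivations is free.
This includes all supersolvable arrangements and all Coxeter arrangements, and the property is inherited by~$A_X$ for each flat~$X$~\cite{OrlikTerao}.
Set $D_k = \bigoplus_{\dim X = k} R_X$.
Brandt and Terao proved that a free arrangement is $k$-formal for all~$k \ge 2$~\cite{BrandtTerao}, see also~\cite{DiPasquale}.
This means that the sequence
\[
\cdots \xrightarrow{\ \partial\ } D_3 \xrightarrow{\ \partial\ } D_2 \xrightarrow{\ \partial\ } D_1 \xrightarrow{\ \partial\ } \operatorname{span}(A) \longrightarrow 0
\]
is exact.

\begin{theorem}
\label{thm:free}
Let $f_k$ be the number of $k$-dimensional faces of~$\Zo_A$, counting $\Zo_A$ itself.
If the arrangement of~$A$ is free, then
\[
\dim \DC(\Zo_A) = d + \sum_{k \ge 1} (-1)^{k-1} \, k \, f_k.
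\]
\end{theorem}

\begin{proof}
Exactness for~$A_X$ gives $\dim X = \sum_{0 \ne Y \subseteq X} (-1)^{\dim Y - 1} \dim R_Y$ for each flat~$X$.
By M\"obius inversion in the lattice of flats,
\[
\dim R_X = (-1)^{\dim X - 1} \sum_{Y \subseteq X} \mu(Y,X) \dim Y
\qquad\text{for } X \ne 0.
\]
Now sum over~$X$, and use that $\sum_{X \supseteq Y} (-1)^{\dim X - \dim Y} \mu(Y,X)$ is the number of regions of~$Y$~\cite{Zaslavsky}, that is, the number of faces of~$\Zo_A$ with direction~$Y$.
\end{proof}

The alternating sum is the usual expression of the entry~$h_1$ of the $h$-vector of a simple polytope, although $\Zo_A$ need not be simple here.
Some hypothesis is needed: for the rhombic dodecahedron the sum is~$3$, while the cone has dimension~$4$ modulo translations.

\subsection{Unimodular zonotopes}

The set~$A$ is \defn{unimodular} if every minimal linear dependence among its vectors has coefficients~$\pm 1$, up to a common factor.
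Up to rescaling of the generators, which does not affect the deformation cone, these sets give the zonotopes that tile space by translations~\cite{McMullen75}.
Call a flat $X \ne 0$ \defn{complete} if $\pm A_X$ is the set of edge vectors of a simplex, and fix such a simplex~$\Delta_X$.
Heller's theorem~\cite{Heller} states that, for unimodular~$A$, a flat~$X$ of dimension~$k \ge 1$ satisfies $|A_X| \le \binom{k+1}{2}$, with equality only if $X$ is complete.

\begin{theorem}
\label{thm:unimodular}
If $A$ is unimodular, then:
\begin{enumerate}[(i)]
\item The simplices~$\Delta_X$ of the complete flats form a basis of~$\VD(\Zo_A)$ modulo translations.
\item Each $\mathcal{T}(a)$ is independent, so that $\DC(\Zo_A)$ has $\sum_{a \in A} 2^{|\mathcal{T}(a)|}$ facets.
\item All deformations of~$\Zo_A$ are sums of segments and triangles if and only if there is no complete flat of dimension~$3$.
\end{enumerate}
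\end{theorem}

\begin{proof}
By Proposition~\ref{prop:vanishing} and Heller's theorem, $R_X = 0$ unless $X$ is zero or complete.
Let $X$ be complete of dimension~$k$.
Modulo~$X^\perp$, the normal fan of~$\Zo_{A_X}$ is linearly isomorphic to the braid fan, which is simplicial with $2^{k+1} - 2$ rays.
Hence $\sum_{0 \ne Y \subseteq X} \dim R_Y = 2^{k+1} - 2 - k$, which is the number of faces of~$\Delta_X$ of positive dimension.
These faces have distinct directions~$Y$, each with $R_Y \ne 0$ by Lemma~\ref{lem:simplex}.
So $R_X$ has dimension~$1$ and is spanned by the $X$-component of~$\Delta_X$.
The other non-zero components of~$\Delta_X$ belong to smaller flats, and (i) follows by triangularity.

For~(ii), suppose that $X_1, \dots, X_m \in \mathcal{T}(a)$ are minimally dependent modulo~$a$.
As these planes are distinct, $m \ge 3$.
By unimodularity, $a = b_i + c_i$ with $b_i, c_i \in \pm A_{X_i}$.
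The vectors $a, b_1, \dots, b_m$ have a unique dependence up to scaling, and it involves all~$b_i$.
It can thus be written $\sum_i \lambda_i b_i = \nu a$ with $\lambda_i = \pm 1$.
For $I \subseteq \{1, \dots, m\}$, substituting $b_i = a - c_i$ for $i \in I$ gives another minimal dependence, so $\nu - \sum_{i \in I} \lambda_i \in \{-1,0,1\}$.
But this expression takes $m + 1 \ge 4$ values as $I$ varies, a contradiction.

Part~(iii) now follows from Theorem~\ref{thm:triangles}.
\end{proof}

\begin{example}
Let $A$ consist of one vector $e_u - e_v$ for each edge~$uv$ of a graph.
The complete flats correspond to the cliques with at least two vertices.
The thick planes containing $e_u - e_v$ correspond to the common neighbors~$w$ of $u$ and~$v$, and a sector is given by the set~$N$ of those with~$x_w > x_u$.
Writing $h_N$ for the value of~$h$ at the characteristic vector of~$N$, its form~$\ell_{a,S}$ is $h_{N \cup \{u\}} + h_{N \cup \{v\}} - h_N - h_{N \cup \{u,v\}}$.
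We recover the basis and the facets of~\cite{PPP}, and (iii) recovers the description of the rays in~\cite{Poullot}.
\end{example}

\subsection{Signed graphs}

A \defn{signed graph}, possibly with half-edges, is a subset~$A$ of
\[
B = \{e_i : 1 \le i \le d\} \cup \{e_i \pm e_j : 1 \le i < j \le d\}.
\]
Such sets are usually neither unimodular nor free.
For $\varnothing \ne I \subseteq \{1, \dots, d\}$, let $\Sigma(I)$ be the set of $\sigma \in \{\pm 1\}^I$ such that $\sigma_i e_i - \sigma_j e_j \in \pm A$ for all distinct $i, j \in I$.
Let $\Gamma_I$ be the graph on~$I$ joining $i < j$ when exactly one of $e_i \pm e_j$ lies in~$A$.
Let $c(I)$ be its number of connected components, and let $m(I)$ be the number of components containing some~$i$ with~$e_i \notin A$.
If $\Sigma(I)$ is non-empty, its elements are obtained from any one of them by changing the signs on a union of components, so $|\Sigma(I)| = 2^{c(I)}$.

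For $a = e_i - s e_j \in A$ with $s = \pm 1$, and for $k \ne i,j$, count the signs~$\tau$ such that both $e_i - \tau e_k$ and $s e_j - \tau e_k$ lie in~$\pm A$.
Let $\alpha(a)$ and~$\beta(a)$ be the numbers of indices~$k$ for which this count is $1$ and~$2$, respectively.
We write $\R^I$ for the span of the~$e_i$ with~$i \in I$.

\begin{theorem}
\label{thm:signed}
For any signed graph~$A$,
\[
\dim \DC(\Zo_A) = \sum_{I \,:\, \Sigma(I) \ne \varnothing} \big( 2^{c(I)} - m(I) \big).
\]
A generator $a = e_i$ contributes $2^{|\mathcal{T}(a)|}$ facets.
A generator $a = e_i \pm e_j$ contributes $2^{\alpha(a)+1} \, 3^{\beta(a)}$ facets if $\R^{\{i,j\}}$ is a thick plane, and $2^{\alpha(a)} \big( 2 \cdot 3^{\beta(a)} - 2^{\beta(a)} \big)$ facets otherwise.
\end{theorem}

\begin{proof}
We first count sectors.
The thick planes containing~$e_i$ are coordinate planes, so $\mathcal{T}(e_i)$ is independent.
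For $a = e_i - s e_j$, use the coordinates $x_i$ and $(x_k)_{k \ne i,j}$ on~$a^\perp$.
The sectors are cut out by the hyperplanes $x_k = \tau x_i$ for the pairs $(k,\tau)$ counted above, together with $x_i = 0$ if $\R^{\{i,j\}}$ is thick.
With the latter hyperplane there are $2 \cdot 2^{\alpha(a)} 3^{\beta(a)}$ regions, and removing it merges $2^{\alpha(a)+\beta(a)}$ pairs of them.

For the dimension, we use the flats and the flag coordinates of~$B$.
Call $\sigma \in \{\pm 1\}^I$ \defn{normalized} if $\sigma_{\min I} = 1$.
For such~$\sigma$, consider the simplices $\Delta_\sigma = \conv\{\sigma_i e_i : i \in I\}$ and $\Delta^0_\sigma = \conv(\{0\} \cup \Delta_\sigma)$, which also appear in~\cite{Bastidas}.
Let $X_\sigma$ be the direction of~$\Delta_\sigma$.
Let $r_\sigma$ be the $\R^I$-component of~$\Delta^0_\sigma$ and, if $|I| \ge 2$, let $r'_\sigma$ be the $X_\sigma$-component of~$\Delta_\sigma$.
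All are non-zero by Lemma~\ref{lem:simplex}.
The same lemma shows, for $|I| \ge 2$ and normalized $\sigma, \tau \in \{\pm 1\}^I$:
\begin{itemize}
\item[$(*)$] if the flag~$\Phi$ comes from a maximal chain of faces of~$\Delta^0_\sigma$ passing through~$\Delta_\sigma$, then $r_\tau(\Phi) \ne 0$ if and only if $\tau = \sigma$.
\end{itemize}
So the $r_\sigma$, the $r'_\sigma$ and a basis of~$R_0$ are linearly independent.
Their number is $3^d - 1$, the number of rays of the simplicial normal fan of~$\Zo_B$, so they form a basis of~$R(B)$.

A function $h \in \VD(\Zo_B)$ lies in $\VD(\Zo_A)$ if and only if $J_{0,\R b} \, g_h = 0$ for all $b \in B \ssm A$.
By Proposition~\ref{prop:flags}, this means that $\rho(h)$ vanishes on all flags with $X_1 = \R b$ for such a~$b$.
We impose this on each component separately.
By Lemma~\ref{lem:simplex}, $r'_\sigma$ satisfies the condition exactly when $\sigma \in \Sigma(I)$.
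This contributes $|\Sigma(I)|/2$ to the dimension for each~$I$ with $|I| \ge 2$, and the same expression for the $d$ singletons accounts for~$R_0$.

It remains to consider $\sum_\sigma \lambda_\sigma r_\sigma \in R_{\R^I}$.
By~$(*)$ and Lemma~\ref{lem:simplex}, the conditions for the vectors $b = e_i \pm e_j$ hold exactly when $\lambda_\sigma = 0$ for all $\sigma \notin \Sigma(I)$.
We may thus assume $\Sigma(I) \ne \varnothing$, which leaves $2^{c(I)-1}$ coefficients.
The condition for $b = e_i$ is void if $i \notin I$.
If $i \in I$, the jump of the gradient of~$\Delta^0_\sigma$ across~$e_i^\perp$ at a point~$y$ is
\[
e_i \prod_{j \in I \ssm \{i\}} \frac{1 - \sigma_j \sgn y_j}{2}.
\]
Expand the product.
By Lemma~\ref{lem:support}, only the term involving all the $\sgn y_j$ contributes on flags ending at~$\R^I$.
Hence, on the flags with $X_1 = \R e_i$, we have $r_\sigma = \big( \prod_{j \in I \ssm \{i\}} \sigma_j \big) z_i$, where $z_i$ does not depend on~$\sigma$ and is non-zero by Lemma~\ref{lem:simplex}.
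The condition for~$e_i$ is therefore the single equation
\[
\sum_\sigma \Big( \lambda_\sigma \prod_{j \in I} \sigma_j \Big) \sigma_i = 0.
\]
On the normalized elements of~$\Sigma(I)$, the functions $\sigma \mapsto \sigma_i$ agree up to sign within each component of~$\Gamma_I$.
One per component gives a constant and $c(I) - 1$ freely varying signs, which are linearly independent functions.
So these equations have rank~$m(I)$, and $R_{\R^I}$ contributes $2^{c(I)-1} - m(I)$.
Adding the two contributions of~$I$ gives the formula.
\end{proof}

\begin{example}
For an ordinary graph, $\Sigma(I) \ne \varnothing$ exactly when $I$ is a clique, and then $c(I) = m(I) = 1$, so the formula counts cliques as in~\cite{PPP}.
For the root systems of types $B_d$ and~$D_d$, treated in~\cite{ACEP}, it gives $3^d - 1$ and $3^d - 1 - d\,2^{d-1}$.
\end{example}


\end{document}
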